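\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\BOX}{\rule{2mm}{2mm}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ \BOX\par\medskip}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{definition}[lemma]{DEFINITION}
\numberwithin{equation}{section}

\begin{document}

\title[Zariski dense entire curves]{An elementary proof of the Lu--Winkelmann
theorem on Zariski dense entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Winkelmann proved that a complex quasiprojective variety $X$ with
$\bar q(X)\ge\dim X$ is special if it contains a Zariski dense entire curve.
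We give a short proof based on the first main theorem and the lemma on the
logarithmic derivative. It uses neither the second main theorem nor the
degeneracy theorem of Noguchi--Winkelmann--Yamanoi, and it needs no orbifolds
and no structure theorem for covers of semi-abelian varieties.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

Campana \cite{Ca} expects the varieties that carry a Zariski dense entire curve
to be exactly those he calls special. Lu and Winkelmann \cite{LW} established
one direction of this for varieties with many logarithmic $1$-forms. Here we
deduce their theorem directly from classical Nevanlinna theory in one variable.

By a log-manifold we mean the complement $X=\bar X\setminus\Delta$ of a simple
normal crossing divisor in a connected complex projective manifold. We write
$\bar\Omega^p_X=\Omega^p_{\bar X}(\log\Delta)$, and $\kappa(L)$ for the Kodaira
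dimension of an invertible sheaf $L$.

\begin{definition}
The log-irregularity of $X$ is $\bar q(X)=\dim H^0(\bar\Omega^1_X)$. We call $X$
{\bf\em of general type} if $\kappa(\bar\Omega_X^{\dim X})=\dim X$. We call it
{\bf\em special} if for no $p\ge1$ does $\bar\Omega^p_X$ contain an invertible
subsheaf $L$ with $\kappa(L)=p$. For an arbitrary quasiprojective variety these
notions are read on a log-manifold mapping properly and birationally onto it.
\end{definition}

A semi-abelian variety is an extension of an abelian variety by a torus
$(\CC^*)^t$. Its quotients by algebraic subgroups are again semi-abelian. The
associated $(\PP^1)^t$-bundle is a smooth projective equivariant
compactification, which we call standard; invariant $1$-forms are logarithmic
on it. The quasi-Albanese map $\alpha:X\to{\rm Alb}(X)$ is a morphism to a
semi-abelian variety such that $\alpha^*$ maps the invariant $1$-forms
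isomorphically onto $H^0(\bar\Omega^1_X)$, see \cite{Ii}.

\begin{theorem}[Lu--Winkelmann]\label{main}
If a complex quasiprojective variety $X$ with $\bar q(X)\ge\dim X$ contains a
Zariski dense entire curve, then $X$ is special.
\end{theorem}

\begin{cor}\label{gt}
If $\bar q(X)\ge\dim X>0$ and $X$ is of general type, then no entire curve in
$X$ is Zariski dense.
\end{cor}

The proof in \cite{LW} combines the second main theorem with truncation level
one and the codimension two estimate of \cite{NWY08}, the degeneracy theorem of
\cite{NWY07}, Kawamata's structure theorem \cite{Ka}, and a theory of orbifold
fibrations. The case of general type is also treated in \cite{NWY13}, and is
extended to a big Picard theorem in \cite{CDY}. We use none of these results.
Besides standard algebraic geometry, we need only Deligne's theorem that
logarithmic forms are closed and the facts (N1)--(N4) recalled in section~3.

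The plan is as follows. A variety that is not special carries logarithmic
tensors $s$ and $\phi_is$ with nonconstant ratios $\phi_i$. We expand them in
the invariant forms of a semi-abelian variety $A$. We then show that the
coefficients, and hence the $\phi_i$, grow more slowly along the curve than the
image of the curve in $A$ does. Such functions come from a proper quotient of
$A$, which is absurd if $A$ was chosen minimal.

Several ideas below are borrowed. Lemma~\ref{bog} is Bogomolov's argument
\cite{Bo}. Compactifications as in lemma~\ref{comp} occur in \cite{Vo, NWY08}.
Proposition~\ref{torsor} is a case of Kolchin's Galois theory \cite{Ko}, and a
version for jets is in \cite{No98}. Lemma~\ref{unit} and its use adapt the
mechanism of \cite{NWY02}. Lemma~\ref{two} is a stripped-down form of Yamanoi's
auxiliary divisor \cite{Ya, NWY08}. That ramification forces tangency is
exploited in \cite{NWY07, CZ}, and a derivation over the field of small
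functions is used for tori in \cite{GSW}. The simplification has two sources.
Estimating the coefficients directly replaces the orbifold and structure
theory. Working over the small functions replaces jet spaces by a dimension
count in an affine ring.

\section{Preliminaries on logarithmic tensors}

In this section $X$ is a log-manifold and $a:X\to A$ denotes a dominant morphism
to a semi-abelian variety of dimension $n$. Let $\xi_1,\dots,\xi_n$ be a basis
of the invariant vector fields on $A$. The dual invariant forms, and also their
pull-backs to $X$, are written $\omega_1,\dots,\omega_n$. Let $F_a$ be the
algebraic closure of $\CC(A)$ in $\CC(X)$.

\begin{definition}
A {\bf\em logarithmic tensor} is a global section $s$ of some
$(\bar\Omega^1_X)^{\otimes\ell}$. It {\bf\em descends along} $a$ if
$$s=\sum_I u_I\,\omega_{i_1}\otimes\dots\otimes\omega_{i_\ell}
\qquad\text{with all } u_I\in F_a .$$
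The $u_I$ are then unique, and we call them the {\bf\em coefficients} of $s$.
\end{definition}

We recall Deligne's theorem \cite[3.2.14]{De}: on a log-manifold, every global
section of $\bar\Omega^p_X$ is a closed form.

\begin{lemma}\label{bog}
Suppose $X$ is not special. Then there are algebraically independent
$\phi_1,\dots,\phi_p\in\CC(X)$, $p\ge1$, and a logarithmic tensor $s\ne0$ with
the following properties. Each $\phi_is$ is a logarithmic tensor, and $s$
descends along every $a$ for which $\phi_1,\dots,\phi_p\in F_a$.
\end{lemma}

\begin{pf}
Take $L\subset\bar\Omega^p_X$ with $\kappa(L)=p\ge1$. Some $L^{\otimes m}$ has
sections $s,s_1,\dots,s_p$ whose ratios $\phi_i=s_i/s$ are algebraically
independent. These sections are logarithmic tensors with $\ell=mp$.

Adjoin $m$-th roots to $\CC(X)$ and resolve singularities. This gives a
generically finite surjection $\pi:\bar X'\to\bar X$ from a projective manifold,
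with $\pi^{-1}(\Delta)$ simple normal crossing, on which $s=\eta^{\otimes m}$
and $\phi_i=t_i^m$. Here $\eta$ is a rational section of $\pi^*L$ and the $t_i$
are rational functions. The sections $\eta$ and $t_i\eta$ are regular because
their $m$-th powers are. So they are logarithmic $p$-forms, hence closed.

It follows that $dt_i\wedge\eta=0$ for all $i$, so
$\eta=\psi\,d\phi_1\wedge\dots\wedge d\phi_p$ for a rational function $\psi$.
Since $d\eta=0$, this $\psi$ is algebraic over $\CC(\phi_1,\dots,\phi_p)$. Thus
$$s=\psi^m\,(d\phi_1\wedge\dots\wedge d\phi_p)^{\otimes m},\qquad
\psi^m\in\CC(X).$$
If all $\phi_i$ lie in $F_a$, so does $\psi^m$. Each $d\phi_i$ is then an
$F_a$-linear combination of the $\omega_j$, because $F_a$ is algebraic over
$\CC(A)$.
\end{pf}

\begin{lemma}\label{comp}
Every effective divisor $D$ on $A$ extends to an effective Cartier divisor
$\bar D$, containing no $A$-orbit, on some normal projective equivariant
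compactification $\bar A$.
\end{lemma}

\begin{pf}
Let $D_1$ be the closure of $D$ in the standard compactification, and let
$\mathcal J$ be the sum of the ideal sheaves of all translates of $D_1$. This
ideal is invariant and is trivial on $A$. So its normalized blow-up $\bar A$ is
an equivariant compactification, and $\mathcal J\cO_{\bar A}=\cO(-G)$ for an
invariant divisor $G$ disjoint from $A$. Let $\bar D$ be the pull-back of $D_1$
minus $G$. It is effective, and its translates have no common point. Hence it
contains no orbit.
\end{pf}

\begin{lemma}\label{poles}
Let $u$ be a coefficient of a logarithmic tensor $s$ that descends along $a$.
\begin{itemize}
\item[\rm(i)] There are a reduced divisor $D\subset A$ and a closed subset
$Z\subset A$ of codimension at least two with the following property. If $u$ is
not regular at $x\in X$ and $a(x)\notin Z$, then $a(x)$ is a smooth point of $D$
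and $da(T_xX)=T_{a(x)}D$.
\item[\rm(ii)] There is an effective Cartier divisor $E$, containing no orbit,
on a projective equivariant compactification $\bar A$, with the following
property. Blow up $\bar X$ over $\Delta$ so that $a$ extends to
$\bar a:\bar X\to\bar A$. If $\sigma$ is an equation of $E$ on an open set $U$,
then $\sigma u$ is regular on $\bar a^{-1}(U)$.
\end{itemize}
\end{lemma}

\begin{pf}
Suppose that near a point of $\bar X$ the $\xi_i$ lift to holomorphic vector
fields $\tilde\xi_i$ tangent to $\Delta$. Then
$u=s(\tilde\xi_{i_1},\dots,\tilde\xi_{i_\ell})$ is regular at that point. We use
this remark in both parts.

(i) By the remark, $u$ is regular on $X$ outside the set $\Gamma$ where $da$ is
not surjective. By Sard's theorem $a(\Gamma)$ lies in a reduced divisor $D$. We
enlarge $D$ so that the coefficients of the minimal polynomial of $u$ over
$\CC(A)$ are regular outside $D$.

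Partition $\Gamma$ into finitely many smooth locally closed subvarieties. By
Sard's theorem again, each of them maps submersively to $D$ above the complement
of a nowhere dense algebraic subset $Z\subset D$ containing ${\rm Sing}\,D$. For
$x\in\Gamma$ with $a(x)\notin Z$, the proper subspace $da(T_xX)$ of $T_{a(x)}A$
contains the hyperplane $T_{a(x)}D$. So the two are equal.

(ii) Take $\bar A$ and $\bar D$ from lemma~\ref{comp}, and let
$\bar X\to Y\to\bar A$ be the Stein factorization of $\bar a$. Then $Y$ is normal
and $u\in F_a=\CC(Y)$. Let $H\subset\bar A$ be the image of a prime polar divisor
of $u$ on $Y$. Then $H$ is a prime divisor, and $u$ has a pole along some prime
divisor $Q\subset\bar X$ with $\bar a(Q)=H$.

Suppose $H\subset\bar A\setminus A$, so that $Q\subset\Delta$. At a general point
of $Q$ and at its image there are local coordinates in which
$$\Delta=\{x_1=0\},\qquad H=\{y_1=0\},\qquad \bar a=(x_1^k,x_2,\dots,x_n).$$
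As $H$ is invariant, the $\xi_i$ are holomorphic combinations of
$y_1\partial_{y_1},\partial_{y_2},\dots,\partial_{y_n}$. These lift to
$k^{-1}x_1\partial_{x_1},\partial_{x_2},\dots,\partial_{x_n}$. By the remark $u$
has no pole along $Q$, a contradiction.

So $H$ meets $A$, and $H\subset\bar D$ by the choice of $D$. Since $Y$ is normal,
a large multiple $E$ of $\bar D$ has the required property.
\end{pf}

\section{Structure of an entire curve over its small functions}

Let $g:\CC\to A$ be a nonconstant entire curve in a semi-abelian variety, and let
$T(r)$ be its order function for a projective embedding of $A$. Let $\cM$ be the
field of meromorphic functions on $\CC$. For $\psi\in\cM$ we write as usual
$T(r,\psi)=m(r,\psi)+N(r,\psi)$. For a discrete set $\Sigma\subset\CC$ we put
$N(r,\Sigma)=\int_1^r\#\{z\in\Sigma:|z|<t\}\,dt/t$. We use the following
classical facts, see \cite{NW}.
\begin{itemize}
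\item[(N1)] First main theorem: $T(r,1/\psi)=T(r,\psi)+O(1)$ for $\psi\ne0$.
\item[(N2)] Lemma on the logarithmic derivative: for $\psi\neq0$ and $j\ge0$,
$$m(r,\psi^{(j)}/\psi)=O(\log^+T(r,\psi)+\log r)$$
outside a set of $r$ of finite measure.
\item[(N3)] A root $\psi\in\cM$ of a monic polynomial with coefficients
$c_i\in\cM$ satisfies $T(r,\psi)\le\sum T(r,c_i)+O(1)$.
\item[(N4)] We have $T(r,\phi\circ g)=O(T(r))$ for every $\phi\in\CC(A)$ regular
at some point of $g(\CC)$. Conversely $T(r)\le\sum T(r,x_i\circ g)+O(1)$, where
the $x_i$ are the coordinates of a standard affine chart of projective space
meeting $g(\CC)$. Also $T(r)/\log r\to\infty$, since $g$ cannot be algebraic.
\end{itemize}

\begin{definition}
A function of $r$ is {\bf\em negligible} if, for each $\epsilon>0$, it is at most
$\epsilon T(r)$ outside a set of finite measure. We let $\KK$ be the field of
{\bf\em small} functions, that is, of all $\beta\in\cM$ with $T(r,\beta)$
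negligible.
\end{definition}

By (N2) and (N3), $\KK$ is stable under $d/dz$ and algebraically closed in $\cM$.
Write $g'=\sum h_i\xi_i$. The entire functions $h_i=\omega_i(g')$ are small, as
in \cite{No77}. Indeed, the standard compactification is covered by Zariski open
sets $U$ on which $\omega_i$ is a combination, with regular coefficients, of
forms $d\phi/\phi$ with $\phi$ invertible on $U\cap A$. Finitely many compact
subsets of these $U$ still cover it. So $|h_i|$ is bounded by a constant times a
finite sum of terms $|(\phi\circ g)'/(\phi\circ g)|$, and (N2) applies.

Let $\hat A$ be $A$ or an equivariant compactification, with the action written
additively, and let $\hat A_\KK$ be its base change to $\KK$. For an affine open
$U\subset\hat A$ we view elements of $\KK\otimes_\CC\cO(U)$ as functions
$P(z,y)$. The formula
$$\partial P=\frac{\partial P}{\partial z}+\sum_i h_i\,\xi_iP$$
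defines a derivation of the structure sheaf of $\hat A_\KK$. By the chain rule,
\begin{equation}\label{chain}
\frac{d}{dz}\,P(z,g(z)+y)=(\partial P)(z,g(z)+y)\qquad(y\in\hat A)
\end{equation}
wherever $g(z)+y\in U$.

We say that something holds for {\em general} $z$ if it holds outside a closed
discrete subset of $\CC$. A closed subscheme $V\subset\hat A_\KK$ is defined over
a finitely generated subalgebra of $\KK$. After inverting one element of this
algebra, all fibers over its spectrum have dimension $\dim V$. So for general
$z$, evaluating the equations at $z$ gives an algebraic set $V(z)\subset\hat A$
of dimension $\dim V$, which is empty only if $V$ is.

\begin{lemma}\label{flow}
If the ideal sheaf of $V$ is stable under $\partial$, then there is an algebraic
set $V_0\subset\hat A$ such that $V(z)=g(z)+V_0$ for general $z$.
\end{lemma}

\begin{pf}
On each of finitely many affine charts choose generators $P_i$ of the ideal and
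write $\partial P_i=\sum_jc_{ij}P_j$. Let $\Omega\subset\CC$ be the complement of
a closed discrete set such that, on $\Omega$, the $P_i$ define $V(z)$ and the
$P_i$, $c_{ij}$ are holomorphic in $z$. Fix $y\in\hat A$. By (\ref{chain}) the
functions $P_i(z,g(z)+y)$ locally solve a homogeneous linear system of
differential equations. If they all vanish at one point, they therefore vanish
near it. So the closed subset $\{z\in\Omega: g(z)+y\in V(z)\}$ of $\Omega$ is also
open. As $\Omega$ is connected, $V(z)-g(z)$ does not depend on $z\in\Omega$.
\end{pf}

\begin{lemma}\label{unit}
Assume $g$ is Zariski dense in $A$. Let $E$ be an effective Cartier divisor on
$\hat A$ containing no orbit, with equation $\sigma$ on an affine open set $U$.
Then $1=\sum_{j=0}^kP_j\,\partial^j\sigma$ for some $k$ and some
$P_j\in\KK\otimes\cO(U)$.
\end{lemma}

\begin{pf}
By Leibniz's rule the ideal generated by all $\partial^j\sigma$, $j\ge0$, does
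not depend on the choice of $\sigma$. These ideals therefore define a subscheme
$V\subset E_\KK$, to which lemma~\ref{flow} applies. We get $g(z)+V_0\subset E$
for general $z$, and so $A+V_0\subset E$ by density. Hence $V_0$ is empty, and so
is $V$.
\end{pf}

Let $W\subset A_\KK$ be the Zariski closure of $g$ over $\KK$. This is the
integral subscheme whose ideal, on an affine open set meeting $g(\CC)$, consists
of all $P$ with $P(z,g(z))\equiv0$.

\begin{prop}\label{torsor}
There is an algebraic subgroup $B\subset A$ of positive dimension such that
$g+b$ satisfies the equations of $W$ for every $b\in B$. Moreover $W$ is the
fiber of $A_\KK\to(A/B)_\KK$ over a $\KK$-rational point.
\end{prop}

\begin{pf}
The ideal of $W$ is stable under $\partial$ by (\ref{chain}). So for general $z$
we have $W(z)=g(z)+B$, where $B$ is an algebraic set of dimension $\dim W$. A
point $b$ lies in $B$ exactly when $g+b$ satisfies the equations of $W$. This
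says that the closure $W+b$ of $g+b$ lies in $W$, that is, $W+b=W$. Thus $B$ is
the stabilizer of $W$, and so is a group.

If $\dim W=0$, the coordinates of $g$ are algebraic over $\KK$, hence small. By
(N4), $T(r)$ would then be negligible, which is absurd. So $\dim B>0$.

Finally, being $B$-invariant of dimension $\dim B$, the variety $W$ is the
preimage of a closed point of $(A/B)_\KK$. The residue field of this point is a
finite extension of $\KK$ inside $\cM$, so it is $\KK$.
\end{pf}

The logarithmic Bloch--Ochiai theorem \cite{No77, No81} follows at once.

\begin{cor}\label{bloch}
The Zariski closure $G$ of an entire curve in $A$ is a translate of an algebraic
subgroup.
\end{cor}

\begin{pf}
Dividing $A$ by the stabilizer of $G$, we may assume that this stabilizer is
trivial. We must show that the curve $g$ is then constant. If it is not,
proposition~\ref{torsor} applies. The equations of $G$ are among those of $W$, so
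$g(\CC)+B\subset G$. Hence $B$ stabilizes $G$, a contradiction.
\end{pf}

\begin{lemma}\label{two}
Let $U\subset A$ be an affine open set meeting $g(\CC)$. Suppose that the common
zeros of $P_1,\dots,P_l\in\KK\otimes\cO(U)$ on $W\cap U_\KK$ have codimension at
least two in $W$. Let $\Sigma$ be the set of $z\in g^{-1}(U)$ at which all
$P_i(z,g(z))$ vanish. Then $N(r,\Sigma)$ is negligible.
\end{lemma}

\begin{pf}
Let $x_1,\dots,x_q\in\cM$ be the composites of $g$ with generators of $\cO(U)$.
The coordinate ring of $W\cap U_\KK$ is $\cR=\KK[x_1,\dots,x_q]\subset\cM$. It has
dimension $d=\dim W\ge1$, and it is stable under $d/dz$ by (\ref{chain}). Let
$I\subset\cR$ be the ideal generated by the $P_i(z,g(z))$, and let $\cR_e$ be the
$\KK$-span of the monomials of degree at most $e$ in the $x_i$. Then
$$\dim_\KK\cR_e\ge e^d/d!\,,\qquad \dim_\KK\cR_e/(I\cap\cR_e)=O(e^{d-2}),$$
the latter space being zero if $I=\cR$. There is a constant $c$ such that $d/dz$
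maps $\cR_e$ into $\cR_{e+c}$ for every $e$.

Fix an integer $\lambda\ge1$ and put
$$V_j=\{w\in\cR_e:\ w,w',\dots,w^{(j-1)}\in I\},\qquad V_0=\cR_e .$$
By Leibniz's rule $V_j$ is a $\KK$-subspace, and $w\mapsto w^{(j)}\bmod I$ is
$\KK$-linear on $V_j$ with kernel $V_{j+1}$. Its rank is $O((e+cj)^{d-2})$. So the
codimension of $V_{\lambda e}$ in $\cR_e$ is $O(e^{d-1})$, with a constant
depending on $\lambda$. For $e$ large we can therefore choose $w\ne0$ in
$V_{\lambda e}$.

Write $w,w',\dots,w^{(\lambda e-1)}$ in terms of the generators of $I$. Only
finitely many elements of $\KK$ occur, and the set $\Sigma_0$ of their poles has
negligible counting function. The $x_i$ are holomorphic on $g^{-1}(U)$, so $w$
vanishes to order at least $\lambda e$ at each point of
$\Sigma\setminus\Sigma_0$. By (N1), and since $w\in\cR_e$,
$$\lambda e\,N(r,\Sigma\setminus\Sigma_0)\le T(r,w)+O(1)
\le e\sum_iT(r,x_i)+\text{(negligible)}.$$
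By (N4) this gives $N(r,\Sigma)\le(C/\lambda)\,T(r)+\text{(negligible)}$ with $C$
independent of $\lambda$. As $\lambda$ is arbitrary, the lemma follows.
\end{pf}

\section{Consequences of Zariski density}

Let $f:\CC\to X$ be a Zariski dense entire curve in a log-manifold. If
$a:X\to A$ is dominant and $\dim A>0$, then $g=a\circ f$ is Zariski dense in $A$.
We take $T(r)$, $\KK$, $W$ and $B$ to be those of $g$.

\begin{prop}\label{small}
If $u$ is a coefficient of a logarithmic tensor that descends along $a$, then
$u\circ f\in\KK$.
\end{prop}

\begin{pf}
Take $D$, $Z$, $\bar A$ and $E$ from lemma~\ref{poles}, and let $\Sigma$ be the
set of poles of $u\circ f$.

\smallskip
{\em Step 1: $N(r,\Sigma)$ is negligible.} Since $g$ is Zariski dense, the
$\KK$-point in proposition~\ref{torsor} lies over the generic point of $A/B$. So
$W$ is obtained from the generic fiber of $A\to A/B$ by extending scalars from
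$\CC(A/B)$ to $\KK$. Consequently $W$ is smooth, $Z_\KK\cap W$ has codimension at
least two in $W$, and $D_\KK\cap W$ is a reduced divisor, possibly empty.

Cover $A$ by finitely many affine open sets $U$ on which $D$ has an equation
$\tau$. We claim that $\tau$ and $\partial\tau$ do not both vanish on a prime
divisor of $W\cap U_\KK$. Otherwise $\tau$ would generate the maximal ideal of the
local ring of this divisor, and $\partial\tau\in(\tau)$. As $\partial$ acts on
this ring, all $\partial^j\tau$ would lie in $(\tau)$. This contradicts
lemma~\ref{unit} for the divisor $D$ on $A$.

Now let $z\in\Sigma\cap g^{-1}(U)$. By lemma~\ref{poles}(i), either $g(z)\in Z$,
or both $\tau(g(z))$ and $(\tau\circ g)'(z)=(\partial\tau)(z,g(z))$ vanish.
Lemma~\ref{two}, applied to the equations of $Z$ and to the pair
$\tau,\partial\tau$, completes step 1.

\smallskip
{\em Step 2: a pointwise bound.} Cover $\bar A$ by finitely many compact sets
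$C_\nu$, each contained in an affine open set on which $E$ has an equation
$\sigma_\nu$. Put $\psi_\nu=\sigma_\nu\circ g\ne0$. Lemma~\ref{unit} and
(\ref{chain}) give $1=\sum_{j\le k}P_{\nu j}(z,g(z))\,\psi_\nu^{(j)}$, and so
$$u\circ f=\big((\sigma_\nu u)\circ f\big)\,
\sum_{j=0}^kP_{\nu j}(z,g(z))\,\frac{\psi_\nu^{(j)}}{\psi_\nu}\,.$$
By lemma~\ref{poles}(ii), $\sigma_\nu u$ is bounded on the compact set
$\bar a^{-1}(C_\nu)$. The $P_{\nu j}$ are combinations of finitely many
$\beta_l\in\KK$, with coefficients bounded on $C_\nu$. Every $g(z)$ lies in some
$C_\nu$, so for general $z$
\begin{equation}\label{bound}
|u\circ f|\le C\,\Big(\sum_l|\beta_l|\Big)
\Big(\sum_\nu\sum_{j=0}^k\big|\psi_\nu^{(j)}/\psi_\nu\big|\Big).
\end{equation}
By (N2) and (N4), this makes $m(r,u\circ f)$ negligible. Moreover
$\psi_\nu^{(j)}/\psi_\nu$ has poles of order at most $j$. So (\ref{bound}) also
bounds the order of each pole of $u\circ f$, and yields
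$$N(r,u\circ f)\le k\,N(r,\Sigma)+\sum_lN(r,\beta_l)+O(\log r).$$
The right-hand side is negligible by step 1.
\end{pf}

The theorem will follow from the next proposition, which makes no assumption on
$\bar q(X)$.

\begin{prop}\label{last}
Suppose that $X$ is not special, and let $\phi_1,\dots,\phi_p$ be as in
lemma~\ref{bog}. Then no dominant morphism $a:X\to A$ to a semi-abelian variety
satisfies $\phi_1,\dots,\phi_p\in F_a$.
\end{prop}

\begin{pf}
Otherwise choose such an $a$ with $\dim A$ minimal. Note that $\dim A\ge p\ge1$.
The tensors $s$ and $\phi_is$ of lemma~\ref{bog} descend along $a$. If $u\ne0$ is
a coefficient of $s$, then $\phi_iu$ is a coefficient of $\phi_is$. By
proposition~\ref{small} the quotient $\beta_i=\phi_i\circ f$ lies in $\KK$.

Let $\mu_i(y,t)\in\CC(A)[t]$ be the monic minimal polynomial of $\phi_i$. On an
affine open set where its coefficients are regular, $\mu_i(y,\beta_i(z))$ is one
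of the equations of $W$. Proposition~\ref{torsor} gives
$$\mu_i\big(g(z)+b,\ \phi_i(f(z))\big)\equiv0\qquad\text{for all } b\in B.$$
Since $f$ is Zariski dense, $\phi_i$ is a root of $\mu_i(y+b,t)$. By uniqueness of
the minimal polynomial, $\mu_i(y+b,t)=\mu_i(y,t)$. Thus $\mu_i$ has its
coefficients in $\CC(A/B)$, and every $\phi_i$ is algebraic over $\CC(A/B)$. As
$\dim B>0$, the morphism $X\to A/B$ contradicts the minimality of $\dim A$.
\end{pf}

\begin{pf}[Proof of theorem~\ref{main} and corollary~\ref{gt}]
A Zariski dense entire curve lifts through any proper birational morphism, so we
may assume that $X$ is a log-manifold. By corollary~\ref{bloch} applied to
$\alpha\circ f$, the closure of $\alpha(X)$ is a translate of an algebraic
subgroup of ${\rm Alb}(X)$. No nonzero invariant $1$-form pulls back to zero on
$X$, so $\alpha$ is dominant. Since $\dim{\rm Alb}(X)=\bar q(X)\ge\dim X$, it is
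generically finite, that is, $F_\alpha=\CC(X)$. If $X$ were not special, this
would contradict proposition~\ref{last}.

The corollary follows because a variety of general type and positive dimension
is not special: take $p=\dim X$ and $L=\bar\Omega^p_X$.
\end{pf}

\end{document}
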